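# The effective potential at criticality: the true cost of Tethered Monte Carlo and a provably faster reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tethered Monte Carlo reconstructs the Helmholtz effective potential by integrating the tethered field. For its benchmark, the critical $D=2$ Ising model, this field has been reported to be free of critical slowing down under local updates. We prove that, with random-site Metropolis or with heat-bath updates, its integrated autocorrelation time is at least $cL^{1/4}$ throughout the critical window. The reconstruction then takes at least of order $L^4$ spin updates, on any grid. We also prove that a cluster estimator yields the whole potential in that window from a number of independent configurations that does not grow with $L$. With exact planar sampling this takes $O(L^3)$ operations, fewer even than the $L^{15/4}$ implied by the original claim.

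## 1. General introduction

Much of the collective behaviour of a many-body system can be read from its free energy as a function of a few reaction coordinates. The minima identify the phases, the barriers set the time scales, and the size dependence of both gives the critical exponents. Computing this function by Monte Carlo methods meets two obstacles. One is the barriers themselves. The other is critical slowing down, which is present even where the landscape is smooth.

Tethered Monte Carlo (TMC), the central method of Yllanes's thesis [1] (see also [2, 3]), was designed with both in mind. One fixes a smoothed version $\hat m$ of the reaction coordinate, measures the conjugate tethered field $\hat b$, and integrates it to obtain the effective potential $\Omega_N$.

The most striking result reported for the method concerns the critical square-lattice Ising model. With local updates, the measured autocorrelation time of $\hat b$ stays between about $0.5$ and $0.7$ sweeps from $L=32$ to $L=1024$. The conclusion drawn in [1–3] is that the potential can be computed without critical slowing down. A local algorithm would then escape the dynamic exponent $z\approx2.17$ [4] of the canonical simulation.

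### 1.1 The state of the art

The evidence for this conclusion is numerical. Its supporting argument rests on the global nature of the constraint [5], an effect that had already been disputed [6]. The related umbrella and multicanonical methods [7, 8] have rigorous error bounds [9, 10], but these take the efficiency of sampling within each window as an input. The time-integrated autocorrelation of a conjugate force is known to act as a friction coefficient [11]. We know of no rigorous determination of its size dependence for $\hat b$.

For the *unconstrained* dynamics more is known. The relaxation time is polynomial and at least of order $L^{7/4}$ [12]. Masaoka, Soejima and Watanabe raised the lower bound to $L^2/\log^2L$ [13]. Their argument uses the locality of the interaction, which the tether destroys. Besides, a long relaxation time does not imply that a given observable is slow. Indeed, [1] finds slow observables alongside an apparently fast $\hat b$.

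### 1.2 Scope of this paper

We show that $\hat b$ does slow down, and we then give a reconstruction that provably beats both the true and the claimed cost of local TMC. All results are analytical, and no simulations have been performed.

Several tools are borrowed:

- The Fourier estimate of Section 4 adapts the argument of Camia, Garban and Newman [14]. We need it on a finite torus and conditioned on part of the spins.
- The slow observable of Section 5 combines the polynomial device of Gosset and Huang [15], also used in [13], with the detectability lemma as proved in [16].
- The estimator of Section 6 is of the kind introduced by Gerber et al. [17]. Our contribution there is its size-independent error bound.

### 1.3 Organisation of this paper

Section 2 fixes the notation and Section 3 states the results. Section 4 contains the static estimates. Section 5 proves the lower bounds and Section 6 analyses the cluster estimator. Section 7 gives our conclusions. Two operator inequalities are left to the appendices.

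## 2. The tethered ensemble and its dynamics: basic definitions

### 2.1 The model and observables

We consider Ising spins $s_x=\pm1$ on an $L\times L$ torus, with $L$ even and $N=L^2$, at $\beta=\beta_{\rm c}$ and zero field. The canonical distribution is $\mu$, its averages are $\langle\cdot\rangle$, and $\|O\|=\langle O^2\rangle^{1/2}$. We write $M_B$ for the magnetisation of a set $B$ and $M$ for the total one.

As in [1], the smooth magnetisation is $\hat M=N\hat m=M+R$, where $R=\sum_{i=1}^N\eta_i^2/2$ is a bath of Gaussian demons. The density of $R$ is $g_{N/2}$, where $g_a(r)=r^{a-1}e^{-r}/\Gamma(a)$ for $r>0$. The tethered distribution and the effective potential are

$$
\pi_{\hat m}(s)\propto\mu(s)\,g_{N/2}(\hat M-M),\qquad 
e^{-N\Omega_N(\hat m)}=N\langle g_{N/2}(\hat M-M)\rangle. \tag{1}
$$

The tethered field is $\hat b=1-(N/2-1)/(\hat M-M)$. Since $\hat b=-g'_{N/2}/g_{N/2}$,

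$$
\frac{\partial\Omega_N}{\partial\hat m}=\langle\hat b\rangle_{\hat m},\qquad
\frac{\partial\langle O\rangle_{\hat m}}{\partial\hat M}=-\mathrm{Cov}_{\hat m}(\hat b,O) \tag{2}
$$

for every function $O$ of the spins.

The natural scale of $M$ is $S=L^{15/8}$, so we use the variables

$$
X=M/S,\qquad y=(\hat M-N/2)/S,\qquad \zeta=(R-N/2)/S,
$$

and label tethered averages by $y$. Let $\kappa$ be the density of $\zeta$, and define

$$
q[O](y)=\langle O\,\kappa(y-X)\rangle,\qquad q=q[1]. \tag{3}
$$

Then $\langle O\rangle_y=q[O]/q$ and $e^{-N\Omega_N}=(N/S)\,q$.

The *critical window* is $|y|\le W$, with $W$ arbitrary but fixed. The central minimum of $q$ and its two peaks, found in [1] at $|y|\approx1.2$, are inside it for $W=2$. Throughout, $L\geq L_0(W)$, and $c,C$ are positive constants that depend at most on $W$.

### 2.2 Autocorrelation times and test functions

Time is measured in sweeps. For a target distribution $\pi$ we consider two kinds of local dynamics:

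- **Random-site updates.** Each site is visited at the times of a unit-rate Poisson clock, and its flip is accepted with the Metropolis or the heat-bath probability.
- **Sequential heat bath.** The sites are visited in any fixed order, and one measurement is taken per sweep.

Let $c_x(s)\le1$ be the flip probability and $\nabla_xf$ the change of $f$ under the flip. The Dirichlet form satisfies

$$
\mathcal E_\pi(f)=\frac12\Big\langle\sum_xc_x(\nabla_xf)^2\Big\rangle_\pi\le\langle D_f\rangle_\pi,\qquad D_f=\frac12\sum_x(\nabla_xf)^2 .
$$

The average of $O$ over a run of length $T\to\infty$ has variance $v_\pi(O)/T$, where $v_\pi(O)=2\tau_{{\rm int},O}\mathrm{Var}_\pi(O)$. For random-site updates we have the variational formula [18]

$$
v_\pi(O)=2\sup_f\frac{\mathrm{Cov}_\pi(O,f)^2}{\mathcal E_\pi(f)}. \tag{4}
$$

Appendix A gives the corresponding lower bound for sequential updates. In all cases, for any test function $f$,

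$$
v_\pi(O)\ \ge\ \frac{\mathrm{Cov}_\pi(O,f)^2}{\langle D_f\rangle_\pi}. \tag{5}
$$

### 2.3 Static input

We use the Edwards–Sokal coupling [19] of spins and Fortuin–Kasteleyn bonds $\omega$. Given $\omega$, the clusters $\mathcal C$ carry independent, equiprobable signs. Besides the Griffiths and FKG inequalities, we need three known facts.

**(K1)** Take the critical random-cluster model on a square of side $4r$ with wired boundary. The probability of a dual circuit that lies in the square and surrounds its central square of side $2r$ is bounded below, uniformly for large $r$. This follows from Theorem 1 of [20] and FKG.

**(K2)** On the torus and in the plane, $\langle s_xs_z\rangle\le C(1+|x-z|)^{-1/4}$. In a square of side $n$ with free boundary, $\langle s_xs_z\rangle\ge cn^{-1/4}$ for $x,z$ in its central square of side $n/2$. These are the standard consequences of Wu's asymptotics [21] and the crossing bounds of [20]. In particular, $\|M_B\|\le Cn^{15/8}$ whenever $B$ fits in a square of side $n$.

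**(K3)** For any zero-field Ising ferromagnet, $\langle M^4\rangle\le3\langle M^2\rangle^2$ [22].

## 3. The results, in a nutshell

**Result 1 (the tethered field slows down).** *For each of the dynamics of Section 2.2 and every $|y|\le W$,*

$$
\tau_{{\rm int},\hat b}\ \ge\ c\,L^{1/4}. \tag{6}
$$

**Result 2 (the cost of local reconstruction).** *Let $-W\le y_1<y_2\le W$. Estimate $N[\Omega_N(y_2)-\Omega_N(y_1)]$ by TMC with one of these dynamics. Use any grid in the window, any linear quadrature rule that is exact on constants, and any division of $T$ sweeps among the grid points. The asymptotic variance is at least*

$$
c\,(y_2-y_1)^2L^2/T. \tag{7}
$$

*The same bound holds for the reweighting estimate from a single umbrella or multicanonical run whose distribution is any mixture of tethered ensembles in the window.*

**Result 3 (a faster reconstruction).** *Let $0<\varepsilon\le1$. From $n$ independent canonical bond configurations, the estimator of Section 6 gives $N\Omega_N$ and $S\langle\hat b\rangle_y$ within $\varepsilon$, simultaneously for all $|y|\le W$, with probability at least $1-C/(n\varepsilon^2)$. For a fixed confidence level, the total cost is $O(L^3/\varepsilon^2)$ arithmetic operations.*

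The table compares the costs of reaching an error $\varepsilon$ in $N\Omega_N$ across the window.

| Method | Operations | Status |
|---|---|---|
| Local TMC, if $\tau_{{\rm int},\hat b}$ were bounded | $O(L^{15/4}/\varepsilon^2)$ | implied by the claim of [1–3] |
| Local TMC, umbrella or multicanonical run | at least $cL^4/\varepsilon^2$ | Result 2 |
| Cluster estimator with exact samples | $O(L^3/\varepsilon^2)$ | Result 3 |

The thesis describes both random and sequential Metropolis updates, and its numerical work uses the latter. Our lower bounds cover the former but not the latter (see Appendix A).

## 4. The effective potential in the critical window

The demons smooth $X$ only over a width $\sqrt N/S=L^{-7/8}$. In this section we show that the clusters smooth it over a width of order one, even when some of the spins are held fixed.

### 4.1 The clusters in a single box

For a set $B$ of sites, let

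$$
\Pi_B(t)=\prod_{\mathcal C\subset B}\big|\cos(t|\mathcal C|)\big|,
$$

where the product runs over the clusters contained in $B$. Let $B$ be a square of side $4r$. We claim that there are constants $a,c_0>0$ and $r_0$ such that, for $r\ge r_0$ and any spins outside $B$,

$$
\big\langle\Pi_B(t)\,\big|\,\text{spins outside }B\big\rangle\le1-c_0
\qquad\text{if}\quad a/2\le|t|\,r^{15/8}\le a. \tag{8}
$$

Given the outside spins, the bonds touching $B$ follow the wired random-cluster measure, conditioned on no path joining two outside spins of opposite sign. This event is decreasing, and so is the circuit event in (K1). By FKG, the circuit exists with probability at least some $c_1>0$.

Condition on the outermost such circuit and on the bonds outside it. The bonds inside then follow the free measure on the enclosed graph $\mathcal D$, which contains the central square of side $2r$. Let $U=\sum_{\mathcal C\subset\mathcal D}|\mathcal C|^2$. Its mean is $u=\langle M_{\mathcal D}^2\rangle_{\mathcal D}$. By (K2) and Griffiths' inequality,

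$$
c_2r^{15/4}\le u\le C_2r^{15/4}.
$$

Averaging $M_{\mathcal D}^4$ over the cluster signs gives $3U^2-2\sum|\mathcal C|^4\ge U^2$. Hence (K3) bounds the mean of $U^2$ by $3u^2$.

By the Paley–Zygmund inequality, $U\ge u/2$ with probability at least $1/12$. By Markov's inequality, $U>24u$ with probability at most $1/24$. Therefore $u/2\le U\le24u$ with probability at least $1/24$.

Choose $a=(24C_2)^{-1/2}$. On this last event $t^2U\le1$, so $|t||\mathcal C|\le1$ for every cluster in $\mathcal D$. Since $\cos x\le e^{-x^2/2}$ for $|x|\le1$,

$$
\Pi_B(t)\le e^{-t^2U/2}\le e^{-a^2c_2/16}.
$$

This proves (8) with $c_0=(c_1/24)(1-e^{-a^2c_2/16})$.

### 4.2 Smoothness of the tethered averages

Let $V$ be a strip of $\lfloor L/8\rfloor$ consecutive rows, and put $t=k/S$. There are constants $k_0,t_0>0$ such that, for $k_0\le|k|\le t_0S$, some $r$ with $r_0\le r\le L/40$ meets the condition in (8).

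The strip then contains at least $c(L/r)^2\ge c'|k|^{16/15}$ mutually non-adjacent squares of side $4r$. These are independent once the remaining spins are given. Multiplying the bounds (8), we obtain

$$
\big\langle\Pi_V(k/S)\,\big|\,\text{spins outside }V\big\rangle\le d(k), \tag{9}
$$

where

$$
d(k)=\begin{cases}\min\{1,\,Ce^{-c|k|^{16/15}}\},&|k|\le t_0S,\\ 1,&|k|>t_0S.\end{cases}
$$

Averaging first over the signs of the clusters contained in $V$ gives

$$
\big|\big\langle e^{ikM_V/S}\,\big|\,\text{spins outside }V\big\rangle\big|\le d(k). \tag{10}
$$

The high frequencies are controlled by the demons. Denoting Fourier transforms by a tilde,

$$
\tilde\kappa(k)=e^{-ikN/2S}(1-ik/S)^{-N/2},\qquad
|\tilde\kappa'(k)|\le\frac{N|k|}{2S^2}\,|\tilde\kappa(k)|. \tag{11}
$$

Define $H(k)=d(k)^{1/2}(1+k^2/S^2)^{-N/8}$. For each fixed $j$,

$$
\int|k|^jH(k)\,dk\le C_j. \tag{12}
$$

Indeed, the range $|k|\le t_0S$ contributes a constant. The rest contributes at most $2S^{j+1}\int_{t_0}^\infty t^j(1+t^2)^{-N/8}dt$, which tends to zero.

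Suppose that $O$ does not depend on the spins in $V$. The transform of $q[O]$ is $\tilde\kappa(k)\langle Oe^{ikX}\rangle$, whose modulus is at most $\langle|O|\rangle H(k)$ by (10). Fourier inversion yields

$$
\sup_y\big|\partial_y^j\,q[O](y)\big|\le C_j\langle|O|\rangle. \tag{13}
$$

### 4.3 The potential has no large barriers

We now show that

$$
q(y)\ge c\qquad\text{for }|y|\le W. \tag{14}
$$

Take two non-adjacent strips $V_1,V_2$, condition on the spins outside both, and split the demons into two equal groups. Then

$$
X+\zeta=X_0+Y_1+Y_2 .
$$

Here $X_0$ is the scaled magnetisation outside the strips, and $Y_i$ is $M_{V_i}/S$ plus the centred and scaled contribution of one group of demons.

The $Y_i$ are conditionally independent. By (10), their densities $\varrho_i$ satisfy $|\tilde\varrho_i|\le H$. By (K2) and Markov's inequality, with probability at least $1/2$ both $|X_0|$ and the conditional second moments of the $Y_i$ are below a fixed constant. It suffices to bound $\varrho_1*\varrho_2$ from below on a bounded interval, uniformly over such pairs.

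Suppose this fails along a sequence $L\to\infty$. The second-moment bound gives a subsequence along which both laws converge. Because $|\tilde\varrho_i|\le H$, the transforms converge in $L^1$. Hence the densities and their convolution converge uniformly.

The limits are probability densities whose transforms are bounded by $Ce^{-c|k|^{16/15}}$. Since $16/15>1$, they extend to entire functions and have only isolated zeros. Their convolution is therefore continuous and strictly positive everywhere. This contradiction proves (14).

### 4.4 The variance of the tethered field

From $g_a'=g_{a-1}-g_a$ one finds

$$
g_a(r)\Big(1-\frac{a-1}{r}\Big)^2=g_a''(r)+\frac{g_{a-2}(r)}{a-2}.
$$

With $a=N/2$ this gives

$$
q\,\langle\hat b^2\rangle_y=\frac{q''}{S^2}+\frac{S\,\langle g_{N/2-2}(\hat M-M)\rangle}{N/2-2}.
$$

The last numerator, as a function of $y$, also has a transform bounded by $H$, so it is at most $C$. Using (13), (14) and $S^2\ge N$, we conclude that

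$$
\mathrm{Var}_y(\hat b)\le C/N\qquad\text{for }|y|\le W. \tag{15}
$$

## 5. Critical slowing down of the tethered field

To exploit (5) we need an observable that changes very little under single flips and still responds to the tether. The magnetisation responds, but it changes too quickly: it only gives $\tau_{{\rm int},\hat b}\geq c$. We shall filter out its fast part inside a subsystem.

### 5.1 A slow observable

Let $A$ be a square of side $\ell=\lfloor\delta L\rfloor$, where $\delta\le1/10$ will be fixed later. Let $Q$ be the concentric square of side $3\ell$, and choose the strip $V$ disjoint from $Q$. Until $\delta$ is fixed, no constant depends on it.

Let $P_{\rm e}$ be the canonical conditional expectation that averages the even spins given the odd ones, and let $P_{\rm o}$ be its counterpart. Both are orthogonal projections, so $\mathcal T=P_{\rm e}P_{\rm o}P_{\rm e}$ is self-adjoint with spectrum in $[0,1]$.

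For $n=\lfloor\ell/4\rfloor$, define a polynomial of degree $n$ by

$$
u_n(\cos^2\theta)=\frac{\sin(2n+1)\theta}{(2n+1)\sin\theta}.
$$

It satisfies $u_n(1)=1$. On $[0,1]$ it also satisfies $|u_n|\le1$ and $(1-\lambda)u_n(\lambda)^2\le(2n+1)^{-2}$. Our test function is

$$
f=P_{\rm o}\varphi,\qquad\varphi=u_n(\mathcal T)P_{\rm e}M_A. \tag{16}
$$

It has three properties.

**(i) It is local and preserves the conditional mean.** The function $f$ is a linear combination of $(P_{\rm o}P_{\rm e})^jM_A$ with $1\le j\le n+1$, and the coefficients sum to one. The spins of one sublattice are independent given the other. Hence each projection only averages spins on which its argument depends, and it enlarges the region of dependence by one step. Since $2n+2\le\ell$, all this happens inside $Q$. Thus $f$ depends only on the spins in $Q$, and

$$
\langle f-M_A\,|\,\text{spins outside }Q\rangle=0. \tag{17}
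$$

**(ii) It is no larger than $M_A$.** We have $\|f\|\le\|M_A\|\le C\ell^{15/8}$.

**(iii) It is slow.** Let $P_x$ average the single spin $s_x$. Since $P_{\rm e}\varphi=\varphi$, Appendix B gives

$$
\sum_x\|(1-P_x)f\|^2\le16\,\langle\varphi\,(1-\mathcal T)\varphi\rangle\le\frac{16\,\|M_A\|^2}{(2n+1)^2}.
$$

Also, $\|(1-P_x)f\|^2\ge\langle(\nabla_xf)^2\rangle/(4\cosh^24\beta_{\rm c})$. Therefore $\langle D_f\rangle\le C\ell^{7/4}$.

The function $D_f$ is non-negative and depends only on the spins in $Q$. Equations (13) and (14) carry the bound over to every tethered ensemble in the window:

$$
\langle D_f\rangle_y\le C\ell^{7/4}\qquad\text{for }|y|\le W. \tag{18}
$$

### 5.2 The response to the tether

We write $f=M_A+\Delta$ and treat the two terms separately.

The tethered ensemble is translation invariant, so $\langle M_A\rangle_y=(\ell^2S/N)\langle X\rangle_y$. Moreover,

$$
y-\langle X\rangle_y=\frac{\langle(y-X)\,\kappa(y-X)\rangle}{q(y)}.
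$$

By (10) and (11), the transform of the numerator is bounded by $N|k|H(k)/2S^2$. The numerator and its derivative are thus $O(L^{-7/4})$. With (13) and (14),

$$
\partial_y\langle M_A\rangle_y=\frac{\ell^2S}{N}\big[1+O(L^{-7/4})\big]. \tag{19}
$$

For the remainder, split $X=X_Q+X_{\rm out}$ into the contributions from inside and outside $Q$. Equation (17) implies $\langle\Delta\,e^{ikX_{\rm out}}\rangle=0$, so

$$
\langle\Delta\,e^{ikX}\rangle=\big\langle\Delta\,(e^{ikX_Q}-1)\,e^{ikX_{\rm out}}\big\rangle .
$$

The factor $\Delta(e^{ikX_Q}-1)$ does not depend on the spins in $V$, so (10) applies. With the Cauchy–Schwarz inequality, (ii) and (K2),

$$
|\langle\Delta\,e^{ikX}\rangle|\le d(k)\,|k|\,\|\Delta\|\,\|X_Q\|\le C\,d(k)\,|k|\,\ell^{15/4}/S .
$$

By (12), both $q[\Delta]$ and its derivative are at most $C\ell^{15/4}/S$ in modulus. Hence, in the window,

$$
|\partial_y\langle\Delta\rangle_y|\le C\,\frac{\ell^{15/4}}{S}\le C\delta^{7/4}\,\frac{\ell^2S}{N}. \tag{20}
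$$

We now fix $\delta$ so that $C\delta^{7/4}\le1/4$ in (20). Combining (19) and (20),

$$
\partial_y\langle f\rangle_y\ge\frac{\ell^2S}{2N}\ge cS\qquad\text{for }|y|\le W. \tag{21}
$$

### 5.3 The autocorrelation time and the total cost

By (2), Eq. (21) says that $|\mathrm{Cov}_y(\hat b,f)|\ge c$. Inserting this and (18) in (5),

$$
v_y(\hat b)\ge cL^{-7/4}\qquad\text{for }|y|\le W. \tag{22}
$$

Dividing by twice the variance, bounded in (15), proves Result 1.

A TMC estimate of $N[\Omega_N(y_2)-\Omega_N(y_1)]$ is $S\sum_jw_j\bar b_j$. Here $\bar b_j$ is the average of $\hat b$ over an independent run of $T_j$ sweeps, $\sum_jw_j=y_2-y_1$ and $\sum_jT_j=T$. By (22) and Cauchy–Schwarz, its asymptotic variance is

$$
S^2\sum_j\frac{w_j^2\,v_j(\hat b)}{T_j}\ \ge\ cS^2L^{-7/4}\,\frac{(y_2-y_1)^2}{T},
$$

which is (7). Had $\tau_{{\rm int},\hat b}$ been bounded, the same sum with $T_j\propto|w_j|$ would be $O(S^2/NT)=O(L^{7/4}/T)$. This is the first line of the table.

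Consider next a single run with distribution $\nu$, a mixture of the $\pi_y$ with $|y|\le W$ whose support contains those of $\pi_{y_1}$ and $\pi_{y_2}$. The reweighting estimate of $q(y_1)/q(y_2)$ is the ratio of the time averages of $\kappa(y_i-X)\mu/\nu$.

To first order, the error in its logarithm is the time average of $O=(\pi_{y_1}-\pi_{y_2})/\nu$. By (21),

$$
|\mathrm{Cov}_\nu(O,f)|=|\langle f\rangle_{y_1}-\langle f\rangle_{y_2}|\ge cS(y_2-y_1).
$$

The bound (18) holds for $\nu$ by linearity, so (5) again gives (7). This completes the proof of Result 2.

### 5.4 Relation to the canonical dynamics

The exponent $1/4$ equals $2-\gamma/\nu$, with $\gamma/\nu=7/4$ the susceptibility exponent. For random-site updates, the $2$ can be replaced by a canonical dynamic exponent if we average over the window.

Let $\Phi\neq0$ be a fixed smooth function supported in the window. Put $\phi=-\Phi'/q$ and $O=\int\phi(y)\,\kappa(y-X)\,dy$, a function of the magnetisation with $\langle O\rangle=0$. For any observable $F$, integration by parts and (2) give

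$$
\langle OF\rangle=\int\Phi\,\partial_y\langle F\rangle_y\,dy=-S\int\Phi\;\mathrm{Cov}_y(\hat b,F)\,dy .
$$

The Dirichlet form is concave in the target distribution, a fact exploited by Madras and Piccioni [23]. Indeed, each pair of neighbouring configurations enters with weight $\min(\pi,\pi')$ for Metropolis and $\pi\pi'/(\pi+\pi')$ for heat bath. Since $\int q\,\pi_y\,dy=\mu$, we have $\int q\,\mathcal E_y(F)\,dy\le\mathcal E_\mu(F)$. Cauchy–Schwarz and (4) then yield

$$
v_\mu(O)\le S^2\int\frac{\Phi^2}{q}\,v_y(\hat b)\,dy. \tag{23}
$$

By (13) and (14), $\phi$ is uniformly Lipschitz, so $O$ differs from $\phi(X+\zeta)$ by $O(L^{-7/8})$ in root mean square. The variance of $\phi(X+\zeta)$ is $\int\Phi'^2/q\ge c$, so $\mathrm{Var}_\mu(O)\ge c$. With (14) and (15), Eq. (23) becomes

$$
\int_{-W}^{W}\tau_{{\rm int},\hat b}\,dy\ \ge\ c_\Phi\,L^{-7/4}\,\tau^{\rm canonical}_{{\rm int},O}. \tag{24}
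$$

If the canonical time on the right grows with the numerically established exponent $z=2.1667(5)$ [4], the left-hand side grows with an exponent of at least about $0.42$.

## 6. Optimising the reconstruction: a cluster estimator

The static estimates also supply the remedy. Given a bond configuration $\omega$, we can average exactly over all cluster orientations and define

$$
\rho_\omega(y)=\langle\kappa(y-X)\,|\,\omega\rangle,\qquad
\tilde\rho_\omega(k)=\tilde\kappa(k)\prod_{\mathcal C}\cos(k|\mathcal C|/S). \tag{25}
$$

This is an unbiased estimator of the entire function $q(y)$. The procedure is:

1. Generate canonical bond configurations $\omega_1,\dots,\omega_n$.
2. For each one, expand $\prod_{\mathcal C}\frac12(z^{|\mathcal C|}+z^{-|\mathcal C|})$. Its coefficients are the law of $M$ given $\omega$.
3. Average these laws and convolve with $\kappa$, obtaining $\bar q=n^{-1}\sum_i\rho_{\omega_i}$.
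4. Estimate $N\Omega_N$ by $-\log(N\bar q/S)$ and $\langle\hat b\rangle_y$ by $-\bar q'/(S\bar q)$.

No grid or numerical integration is involved.

### 6.1 The statistical error

Suppose that the sample mean of every bond observable $O$ has variance at most $\tau_*\mathrm{Var}(O)/n$. Independent samples have $\tau_*=1$. For a stationary Swendsen–Wang run, $\tau_*$ can be taken as twice the inverse spectral gap.

The product of cosines in (25) is real, and its square is at most $\Pi_V(k/S)$. By (9), its variance is at most $d(k)$. Fourier inversion, Minkowski's inequality and (12) give

$$
\Big(\mathbb E\sup_y\big|\partial_y^j(\bar q-q)\big|^2\Big)^{1/2}
\le\frac1{2\pi}\int|k|^j\,|\tilde\kappa(k)|\sqrt{\frac{\tau_*d(k)}{n}}\;dk
\le C_j\sqrt{\frac{\tau_*}{n}}. \tag{26}
$$

The constant does not depend on $L$.

Apply Chebyshev's inequality for $j=0,1$. With probability at least $1-C\tau_*/(n\varepsilon^2)$, both suprema are below any prescribed constant multiple of $\varepsilon$. Since $q\ge c$ and $|q'|\le C$ in the window, the errors in $\log q$ and $q'/q$ are then at most $\varepsilon$. This proves the first part of Result 3.

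The same argument applies to $O(\omega)\rho_\omega$ for any bond observable with $|O|\le1$. One run therefore also gives the tethered averages of such observables across the window.

### 6.2 The computational cost

Step 2 takes $O(N\log^2N)$ arithmetic operations if the factors are multiplied in a balanced binary tree with fast Fourier transforms. There are $O(\log N)$ levels, and the degrees at each level add up to $O(N)$. Step 3 takes $O(N)$ operations per configuration and $O(N)$ for each value of $y$ at which the result is evaluated.

For step 1 we use the algorithm of Thomas and Middleton [24], built on Wilson's nested dissection [25]. It draws an exact zero-field Ising configuration on the torus in $O(N^{3/2})$ arithmetic operations. The bonds are then drawn from the spins in $O(N)$ operations. Taking $n=O(\varepsilon^{-2})$ gives the total $O(L^3/\varepsilon^2)$ and completes the proof of Result 3.

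One may use Swendsen–Wang updates instead. In equilibrium, (26) shows that $O(\tau_*/\varepsilon^2)$ of them suffice for the whole window. The number of updates thus scales no worse than the canonical cluster relaxation time. For the tethered cluster algorithm, the analogous property is only a numerical observation [1].

## 7. Conclusions and outlook

We have shown that tethering does not remove critical slowing down from the effective potential of the planar Ising model. With random-site Metropolis or heat-bath updates, the autocorrelation time of the tethered field grows at least as $L^{1/4}$, and the reconstruction takes at least of order $L^2$ sweeps. Summing over the orientations of exactly sampled clusters reduces the cost to the equivalent of $O(L)$ sweeps, with a uniform error bound.

The proof suggests why the effect is hard to see numerically. The squared correlation coefficient that it guarantees between $\hat b$ and the slow observable is only of order $L^{-7/4}$. One therefore expects an autocorrelation tail of that tiny amplitude, lasting $L^2$ sweeps or more. A self-consistent summation window of a few sweeps would discard such a tail. This is an interpretation of the measurements in [1], and it is not part of what we have proved.

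Three questions remain open here. The first is sequential Metropolis dynamics. The second is an upper bound matching (24), which would establish $z-\gamma/\nu$ as the exact exponent. The third is the extension to $D=3$ and to the diluted antiferromagnet in a field, where the planar inputs of Section 2.3 are not available to us. Our results do not question the usefulness of tethering for crossing large free-energy barriers.

## Appendix A. Sequential updates

All norms and inner products in this appendix refer to $\pi$. Let $K_1,\dots,K_N$ be the single-site heat-bath projections in the order of the sweep, and let $K=K_1\cdots K_N$.

If $Kw=w$, no projection in the product can reduce the norm, so $w$ is fixed by every $K_x$ and is constant. Hence, for an observable $O$ of mean zero, the equation $(1-K)w=O$ has a solution. The asymptotic variance is

$$
v_\pi(O)=2\langle Ow\rangle_\pi-\langle O^2\rangle_\pi=\|w\|^2-\|Kw\|^2 .
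$$

Put $w_N=w$ and $w_{x-1}=K_xw_x$. Telescoping gives

$$
O=\sum_x(1-K_x)w_x,\qquad v_\pi(O)=\sum_x\|(1-K_x)w_x\|^2 .
$$

Since each $1-K_x$ is a projection, Cauchy–Schwarz yields

$$
\langle fO\rangle_\pi^2\le v_\pi(O)\sum_x\|(1-K_x)f\|^2=v_\pi(O)\,\mathcal E_\pi(f),
$$

which implies (5).

The argument does not extend to sequential Metropolis updates. There, flips that cost no energy are accepted almost surely, so the single-site kernels have eigenvalues close to $-1$.

## Appendix B. From sublattice projections to single flips

We prove, following [16], that $P_{\rm e}\varphi=\varphi$ implies

$$
\sum_x\|(1-P_x)P_{\rm o}\varphi\|^2\le16\big(\|\varphi\|^2-\|P_{\rm o}\varphi\|^2\big)=16\,\langle\varphi\,(1-\mathcal T)\varphi\rangle .
$$

The odd sites contribute nothing. List them as $z_1,\dots,z_{N/2}$, and set $\varphi_0=\varphi$ and $\varphi_j=P_{z_j}\varphi_{j-1}$. The last function in this sequence is $P_{\rm o}\varphi$.

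Fix an even site $x$, for which $(1-P_x)\varphi_0=0$. If $z_j$ is not adjacent to $x$, then $P_{z_j}$ commutes with $P_x$, and step $j$ cannot increase $\|(1-P_x)\varphi_j\|$. If it is adjacent, the increase is at most $\|\varphi_j-\varphi_{j-1}\|$. Since $x$ has four neighbours,

$$
\|(1-P_x)P_{\rm o}\varphi\|^2\le4\sum_{j:\,z_j\sim x}\|\varphi_j-\varphi_{j-1}\|^2 .
$$

On summing over $x$, each $j$ appears four times. Finally, $\|\varphi_j-\varphi_{j-1}\|^2=\|\varphi_{j-1}\|^2-\|\varphi_j\|^2$, and the sum telescopes.
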